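\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\I}{\mathcal{I}}

\title{Extending Knot Polynomials of Arbitrary $R$-Matrices to Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garoufalidis, Harper, Kohli, Song and Tahar extended three knot polynomials of Nichols algebras to links, by showing in each case that it does not matter which component is cut open. We prove that, in characteristic zero, the scalar knot invariant of every rigid $R$-matrix extends to links, compatibly with all its skein relations among braids. For finite-dimensional connected graded braided Hopf algebras we show that the choice of cut never matters. We also identify the link invariants $\Lambda_\omega$, for $\omega$ of odd order, and $V_n$ with invariants of quantum $\mathfrak{sl}(2|1)$.
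\end{abstract}

\maketitle

\section{Introduction}

\subsection{From long knots to links}

An $R$-matrix on a finite-dimensional vector space $V$ is \emph{rigid} if the partial transposes of $R$ and $R^{-1}$ are invertible. It then defines an $\End(V)$-valued invariant $J_R$ of long knots \cite{Kas}. Garoufalidis and Kashaev \cite{GK} constructed rigid $R$-matrices from braided Hopf algebras with automorphisms. Among the resulting knot polynomials are two families in two variables: $\Lambda_\omega$, for $\omega$ a root of unity, and $V_n$, for $n\geq1$.

Garoufalidis, Harper, Kohli, Song and Tahar \cite{GHKST} asked whether such invariants extend naturally to links. They look for an enhancement $h$ of $R$, which gives an operator $F_T$ for every oriented tangle $T$, and then check two properties.
\begin{enumerate}
\item[$(P_1)$] $F_T$ is a scalar for each $(1,1)$-tangle $T$.
\item[$(P_2)$] The left and right closures of an upward oriented $(2,2)$-tangle have the same operator.
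\end{enumerate}
When both hold, cutting a link $L$ along any component gives a scalar $\mathrm{mRT}_L$ that does not depend on the component. They carried this out for $V_1$, $\Lambda_1$ and $\Lambda_{-1}$, and identified $\Lambda_1$ with a product of Alexander polynomials and $\Lambda_{-1}$ with an $\mathfrak{sl}_3$ invariant.

Later, $V_1$ was identified with the Links--Gould invariant of links \cite{GHKKST}. For knots, $V_n$ was identified with a colored Links--Gould polynomial, for $n=2$ in \cite{GHKKW} and for all $n$ by Liu \cite{Liu}. The polynomial of the non-diagonal Nichols algebra $\mathrm{FK}_3$ has been studied for knots \cite{GL}. In the theory of modified traces, $(P_2)$ is deduced from ambidexterity \cite{GPT,GKP13}. This is known for typical modules of type~I superalgebras \cite{GP} and for simple projective objects of unimodular ribbon categories \cite{GKP22}, but it does not hold for all simple objects.

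\subsection{Results}

Our first theorem answers the question for all rigid $R$-matrices. We write $\rho_R$ for the representation of the braid group $B_n$ on $V^{\otimes n}$, $\hat\beta$ for the closure of $\beta\in B_n$, and $e(\beta)$ for its exponent sum.

\begin{Theorem}\label{thm.rigid}
Let $R$ be a rigid $R$-matrix over an algebraically closed field $\K$ of characteristic zero. Suppose that $J_R(K)$ is a scalar $j(K)$ for every knot $K$ or, more generally, that the operators $J_R(K)$ have a common eigenvector with eigenvalues $j(K)$. Then there are $b\in\K^\times$ and an invariant $\I$ of oriented links such that $\I_K=j(K)$ for knots and, for each $n$, the value $\I_{\hat\beta}$ is a linear function of $b^{e(\beta)}\rho_R(\beta)$.
\end{Theorem}

The linearity means that every relation among the matrices $\rho_{bR}(\beta)$ is a skein relation for $\I$. This is what makes the extension natural. For the Alexander $R$-matrix it imposes the Conway relation, which rules out extending by zero or by the product over components.

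Theorem~\ref{thm.rigid} follows from a more precise statement: one can do without $(P_2)$.

\begin{Theorem}\label{thm.main}
Let $(R,h)$ be an enhanced $R$-matrix on $V$ over a field $\K$ of characteristic zero, satisfying $(P_1)$. There is $\Pi\in\End(V\otimes V)$ such that
\begin{equation}\label{eq.I}
\I_{\hat\beta}=\frac1{\dim V}\,\tr\bigl((\id_V\otimes h^{\otimes(n-1)})\,\rho_R(\beta)\,\Pi_{12}\Pi_{23}\cdots\Pi_{n-1,n}\bigr),\qquad\beta\in B_n,
\end{equation}
is an invariant of oriented links with the following properties.
\begin{enumerate}
\item[(a)] On knots it is the scalar given by $(P_1)$. If $(P_2)$ holds, it equals $\mathrm{mRT}$.
\item[(b)] It is multiplicative under connected sum along any components.
\item[(c)] If the entries of $R^{\pm1}$ and $h$ lie in an integrally closed Noetherian domain $A$ with fraction field $\K$, then $\I$ takes values in $A$.
\end{enumerate}
\end{Theorem}

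By (c), a Laurent polynomial invariant of knots of this kind extends to a Laurent polynomial invariant of links. The construction of $\I$ involves no choices.

For the $R$-matrices that \cite{GK} defines on a finite-dimensional Nichols algebra, the factors $\Pi$ can be omitted. Here $|L|$ is the number of components of $L$.

\begin{Theorem}\label{thm.hopf}
Let $H=\bigoplus_{k=0}^dH_k$ be a finite-dimensional graded braided Hopf algebra over any field $\K$, with $H_0=\K$, and let $\phi$ be a graded automorphism. Let $\rho$ be the left or the right $R$-matrix of $(H,\phi)$ on $H\otimes H$. Then there are $b$, with $b^2\in\K^\times$, and $h$ such that $(b\rho,h)$ is an enhanced $R$-matrix satisfying $(P_1)$ and $(P_2)$.

If $H$ is $\mathbb N^r$-graded and $\phi$ acts in degree $(k_1,\dots,k_r)$ by $\prod t_i^{k_i}$, then $b^2$ is a unit of $\K[t_1^{\pm1},\dots,t_r^{\pm1}]$, and $\mathrm{mRT}_L\in b^{|L|-1}\K[t_1^{\pm1},\dots,t_r^{\pm1}]$.
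\end{Theorem}

This covers $\Lambda_\omega$ for all $\omega$, the $\mathrm{FK}_3$ polynomial, and the exterior algebras of \cite{KM}. The pair $(b,h)$ is unique up to a common sign, which changes the link invariant by $(-1)^{|L|-1}$.

In the last theorem, quantum group invariants are computed with the braiding divided by the twist, and equal $1$ on the unknot.

\begin{Theorem}\label{thm.id}
For a suitable sign of $b$, the following hold for all links $L$.
\begin{enumerate}
\item[(a)] Let $\ell\geq3$ be odd, $\xi=e^{2\pi i/\ell}$, and let $(\mu_1,\mu_2)\in\mathbb C^2$ be generic. Then
\[
\Lambda_{\xi^2,L}\bigl(\xi^{2\mu_2},\xi^{-2(\mu_1+\mu_2+1)}\bigr)
\]
is Ha's invariant \cite{Ha} of $L$ colored by the $4\ell$-dimensional module $V_{\mu_1,\mu_2}$ of $U^H_\xi\mathfrak{sl}(2|1)$.
\item[(b)] For every $n\geq1$, the enhanced $R$-matrix of $V_n$ satisfies $(P_1)$ and $(P_2)$, and
\[
V_{n,L}(q^{2\alpha+n},q^2)=\mathrm{LG}^{(n)}_L(q^\alpha,q).
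\]
\end{enumerate}
\end{Theorem}

Part (b) is the link version of the conjecture in \cite{GHKKW}. For knots it is Liu's theorem, which in his conventions carries a mirror image.

We do not prove that $(P_1)$ implies $(P_2)$, and we know no counterexample. We show that the obstruction is a single element $\eta$ of finite order in a finite-dimensional algebra. The matrix $\Pi$ represents the average of the powers of $\eta$.

\subsection{Plan of the proofs}

In Section~\ref{sec.RT} we recall enhanced $R$-matrices and show that an enhancement exists whenever the object has only scalar endomorphisms.

Section~\ref{sec.main} proves Theorems~\ref{thm.rigid} and~\ref{thm.main}. The only use of the finite dimension of $V$, beyond basic linear algebra, is that $n!$ braids act on $V^{\otimes n}$ by linearly dependent operators when $n$ is large. We borrow this device from Etingof and Penneys \cite{EP}, who used it to prove rigidity and the vanishing of traces of nilpotent endomorphisms. Here it shows that moving the cut from one strand to another amounts to multiplying by $\eta$.

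Section~\ref{sec.hopf} proves Theorem~\ref{thm.hopf}. As in the criterion of \cite{GKP13}, we compare the action of an endomorphism of $H\otimes H^*$ on the cup and on the cap. Section~\ref{sec.id} proves Theorem~\ref{thm.id}, using a twist and a reflection of Nichols algebras. The twist plays the role of the weak conjugacy of \cite{GHKST}, and a change of Borel subalgebra is also used in \cite{Liu}.

\section{Link invariants from $R$-matrices}\label{sec.RT}

\subsection{Tangles and marked links}

An \emph{enhanced $R$-matrix} is an invertible solution $R\in\End(V\otimes V)$ of the Yang--Baxter equation, with an invertible $h\in\End(V)$, such that:
\begin{enumerate}
\item[$(E_1)$] $R$ commutes with $h\otimes h$;
\item[$(E_2)$] $\tr_2((\id\otimes h)R^{\pm1})=\id_V$;
\item[$(E_3)$] the sideways crossings obtained by rotating $R^{-1}$ with $(\ev,\coev)$ and $R$ with $(\ev',\coev')$ are mutually inverse.
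\end{enumerate}
Here $\ev\colon V^*\otimes V\to\K$ and $\coev\colon\K\to V\otimes V^*$ are the usual maps, $\ev'(x\otimes f)=f(hx)$, and $\coev'(1)=\sum e_i^*\otimes h^{-1}e_i$. These data define an isotopy invariant $F_T$ of oriented tangles \cite[Theorem~3.7]{Oh}.

A $(1,1)$-tangle is determined up to isotopy by its closure $L$ and the component $p$ that contains the open strand. Under $(P_1)$ we write $\langle L,p\rangle$ for its scalar and call it the \emph{marked invariant}. Property $(P_2)$ says that $\langle L,p\rangle$ is independent of $p$.

\subsection{Enhancing a rigid $R$-matrix}

By a \emph{concrete} category we mean a $\K$-linear rigid braided category with a faithful linear monoidal functor to finite-dimensional vector spaces. We extend scalars in it when needed. The next lemma is a standard consequence of rigidity.

\begin{Lemma}\label{lem.enh}
Let $V$ be an object of a concrete category with $\End(V)=\K$, and let $R$ be its braiding. There is a pair $(b,h)$ with $b^2\in\K^\times$, unique up to a common sign, such that $(bR,h)$ is an enhanced $R$-matrix. All operators $F_T$ are morphisms of the category. In particular $(P_1)$ holds, and $F_T=J_R(T)$ for long knots $T$.
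\end{Lemma}

\begin{proof}
In a braided category a left dual is also a right dual. So there are morphisms $\ev'$ and $\coev'$ of the above form, for some invertible $h$. This $h$ is a morphism $V\to V^{**}$, and the braiding of $V^{**}$ has the same matrix as $R$, so naturality gives $(E_1)$. The rotated crossings in $(E_3)$ are a braiding between $V$ and $V^*$ and its inverse, which gives $(E_3)$.

The linear maps $y\mapsto\tr_2((\id\otimes y)R^{\pm1})$ on $\End_\K(V)$ are the partial transposes of $R^{\pm1}$, so they are invertible. They send $h$ to endomorphisms of the object $V$, hence to nonzero scalars. Rescaling $h$ and $R$ makes both scalars equal to $1$ and preserves $(E_1)$ and $(E_3)$. For uniqueness, note that $y_\pm=b^{\pm1}h$ are the unique solutions of
\begin{equation}\label{eq.ypm}
\tr_2((\id\otimes y_\pm)R^{\pm1})=\id_V .
\end{equation}

Finally, $J_R$ is computed from a diagram of writhe zero that uses only $\ev$, $\coev$ and braidings \cite[Section~2]{GK}. On such a diagram the powers of $b$ cancel.
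\end{proof}

\begin{Remark}\label{rem.functor}
A linear braided monoidal functor carries $b$ and the normalized dualities of $V$ to those of its image. It therefore preserves marked invariants, for matching signs of $b$, if both objects have only scalar endomorphisms. In a ribbon category one may take $b^{-1}$ to be the twist of $V$.
\end{Remark}

\section{Extending the invariant of an arbitrary $R$-matrix}\label{sec.main}

In this section $\K$ has characteristic zero and $(R,h)$ satisfies $(P_1)$. We assume
\begin{equation}\label{eq.star}
\langle L,p\rangle\neq0\quad\text{for some marked link with }|L|\geq2 .
\end{equation}
If this fails, then $(P_2)$ holds trivially and Theorem~\ref{thm.main} is true with $\Pi=\id$.

\subsection{A splitting lemma}

Let $\mathcal T$ be the category whose objects are tensor words in $V$ and $V^*$, and whose morphisms are the linear combinations of operators $F_T$. It is a ribbon category, and $\End_{\mathcal T}(V)=\K$ by $(P_1)$. All morphisms in this section belong to $\mathcal T$, and we write $T$ for $F_T$.

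Call $f\colon A\to B$ \emph{null} if $g'(\id_X\otimes f)g=0$ for all $X$ and all $g\colon V\to X\otimes A$, $g'\colon X\otimes B\to V$. Null morphisms are closed under linear combinations, under composition with any morphism, and under tensoring with any morphism on the left. By the braiding, they are also closed under tensoring on the right. We write $\equiv$ for congruence modulo null morphisms. If $f$ is not null, we can choose $g,g'$ with $g'(\id_X\otimes f)g=\id_V$.

\begin{Lemma}\label{lem.split}
If $v\colon V\to U$ is not null, then $rv=\id_V$ for some $r\colon U\to V$.
\end{Lemma}

\begin{proof}
Take a $(1,1)$-tangle as in \eqref{eq.star}. Pull an arc of a closed component down to the bottom left and remove it. This gives a tangle $V^*\otimes V\otimes V\to V$ whose last bottom point is joined to the top. Replace that strand by parallel strands representing an object $X$, and divide by $\langle L,p\rangle$. We obtain $z_X\colon V^*\otimes V\otimes X\to X$ with
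\begin{equation}\label{eq.z}
z_V(\coev'\otimes\id_V)=\id_V,\qquad z_U(\id_{V^*}\otimes\id_V\otimes v)=v\,z_V .
\end{equation}
The second identity holds because a tangle slides along a cable.

For $1\leq j\leq n$ let $\gamma_j=\sigma_{n-1}\cdots\sigma_j\in B_n$, with $\gamma_n=1$. Its permutation sends $j$ to $n$. Put $S_1=\{1\}$ and $S_n=\{\beta\gamma_j:\beta\in S_{n-1},\ 1\leq j\leq n\}$. The $n!$ braids in $S_n$ have distinct permutations.

Since $n!>(\dim V\dim U)^n$ for large $n$, there is a least $n$ for which the morphisms $v^{\otimes n}\rho_R(\beta)$, $\beta\in S_n$, are linearly dependent modulo null morphisms. As $v$ is not null, $n\geq2$. Write a nontrivial relation as
\[
\sum_{i=1}^n v^{\otimes n}(x_i\otimes\id_V)\rho_R(\gamma_i)\equiv0,
\]
where $x_i$ is a linear combination of the $\rho_R(\beta)$ with $\beta\in S_{n-1}$. Choose $j$ such that the coefficients in $x_j$ are not all zero. By minimality, $f=v^{\otimes(n-1)}x_j$ is not null. Multiplying on the right by $\rho_R(\gamma_j)^{-1}$, we see that $f\otimes v$ is congruent to a combination of terms $v^{\otimes n}\rho_R(\delta)$ in which the permutation of $\delta$ does not fix $n$.

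In such a term, the strand that starts at position $n$ differs from the strand that ends there. Slide the copy of $v$ on the former strand to the bottom, and leave the other copies at the top. This gives
\[
f\otimes v\equiv(\id\otimes v)\,w\,(\id\otimes v)\quad\text{for some }w\colon V^{\otimes(n-1)}\otimes U\to U^{\otimes(n-1)}\otimes V .
\]
Choose $g,g'$ with $g'(\id_X\otimes f)g=\id_V$. Tensor the congruence with $\id_X$ on the left, and compose with $g\otimes\id_V$ and $g'\otimes\id_U$. We get
\[
\id_V\otimes v\equiv(\id_V\otimes v)\,w'\,(\id_V\otimes v)\quad\text{for some }w'\colon V\otimes U\to V\otimes V .
\]
Now tensor with $\id_{V^*}$ on the left, and compose with $\coev'\otimes\id_V$ and $z_U$. By \eqref{eq.z},
\[
v\equiv vrv,\qquad\text{where }r=z_V(\id_{V^*}\otimes w')(\coev'\otimes\id_U).
\]
Since $rv$ is a scalar and $v$ is not null, that scalar is $1$.
\end{proof}

\subsection{Moving the cut}

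Let $E_n$ be the quotient of $\End_{\mathcal T}(V^{\otimes n})$ by its null morphisms. It is a finite-dimensional algebra spanned by $(n,n)$-tangles. Each such tangle $T$ has a permutation $\pi$: the arc starting at the bottom point $i$ ends at the top point $\pi i$.

Let $c_i(x)$ be the scalar obtained from $x$ by closing the strands $1,\dots,i-1$ on the left and $i+1,\dots,n$ on the right. It vanishes on null morphisms, so $c_i$ is a linear form on $E_n$. For a tangle $T$ with permutation $\pi$,
\begin{equation}\label{eq.slide}
c_{\pi i}(Tx)=c_i(xT)\qquad\text{for all }x\in E_n .
\end{equation}
Indeed, when $x$ is a tangle, the two sides are invariants of the same marked link.

\begin{Lemma}\label{lem.nondeg}
For each $i$, the bilinear form $c_i(yx)$ on $E_n$ is nondegenerate.
\end{Lemma}

\begin{proof}
Suppose that $x$ is not null. Bending its last $n-1$ inputs upward gives a morphism $v\colon V\to V^{\otimes n}\otimes(V^*)^{\otimes(n-1)}$ that is not null. Take $r$ as in Lemma~\ref{lem.split} and bend it into $y\in\End_{\mathcal T}(V^{\otimes n})$. Then $c_1(yx)=rv=1$. This settles the case $i=1$. By \eqref{eq.slide}, $c_i$ is $c_1$ composed with conjugation by a braid.
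\end{proof}

Hence there are unique elements $\eta_{ij}\in E_n$ and algebra automorphisms $\nu_i$ of $E_n$ with
\[
c_j(x)=c_i(x\eta_{ij}),\qquad c_i(yx)=c_i(x\,\nu_i(y)).
\]
Put $\eta=\eta_{12}\in E_2$. Thus \emph{$(P_2)$ holds if and only if $\eta=1$}. Closing the other strands first shows that $\eta_{i,i+1}\in E_n$ is $\eta$ placed on the strands $i,i+1$. The definitions give
\begin{equation}\label{eq.cocycle}
\eta_{ii}=1,\qquad\eta_{ik}=\eta_{jk}\eta_{ij},\qquad\nu_j(y)=\eta_{ij}\,\nu_i(y)\,\eta_{ij}^{-1}.
\end{equation}
For a tangle $T$ with permutation $\pi$ we also have
\begin{equation}\label{eq.Teta}
T\eta_{ij}=\eta_{\pi i,\pi j}T,\qquad\nu_i(T)=T\eta_{i,\pi^{-1}i}.
\end{equation}
The second identity restates \eqref{eq.slide}. The first follows from nondegeneracy and
\[
c_i(xT\eta_{ij})=c_j(xT)=c_{\pi j}(Tx)=c_{\pi i}(Tx\eta_{\pi i,\pi j})=c_i(x\eta_{\pi i,\pi j}T).
\]
In particular, $\nu_i$ fixes every tangle whose permutation fixes $i$.

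\begin{Lemma}\label{lem.eta}
The elements $\eta_{ij}$ commute with one another and are fixed by every $\nu_k$. The element $\eta$ has finite order.
\end{Lemma}

\begin{proof}
We work first in $E_3$. The linear map
\begin{equation}\label{eq.inj}
E_2\otimes E_2\to E_3,\qquad x\otimes y\mapsto(x\otimes\id_V)(\id_V\otimes y)
\end{equation}
is injective. This follows from Lemma~\ref{lem.nondeg}, because
\[
c_2\bigl((x'x\otimes\id_V)(\id_V\otimes yy')\bigr)=c_2(x'x)\,c_1(yy').
\]
So $E'=E_2\otimes\id_V$ and $E''=\id_V\otimes E_2$ are copies of $E_2$ with $E'\cap E''=\K$. By \eqref{eq.Teta}, $\nu_2$ preserves both, and it acts on $E''$ as $\nu_1$ acts on $E_2$.

By \eqref{eq.Teta} again, $\eta_{13}=\sigma_2\eta_{12}\sigma_2^{-1}$. This is a combination of tangles whose permutations fix $2$, so $\nu_2$ fixes $\eta_{13}=\eta_{23}\eta_{12}$. Therefore
\[
\eta_{23}^{-1}\nu_2(\eta_{23})=\eta_{12}\,\nu_2(\eta_{12})^{-1}
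\]
lies in $E'\cap E''$ and is a scalar $\kappa$. In $E_2$ this says that $\nu_1(\eta)=\kappa\eta$.

By \eqref{eq.star} there is a $(2,2)$-tangle $Z$ with trivial permutation and $c_2(Z)\neq0$. It commutes with $\eta$ by \eqref{eq.Teta}, so
\[
c_2(Z)=c_1(Z\eta)=c_1(\eta Z)=c_1(Z\nu_1(\eta))=\kappa\,c_2(Z).
\]
Hence $\kappa=1$.

In $E_3$, the element $\eta_{23}$ is now fixed by $\nu_2$. It is also fixed by $\nu_1$, being a combination of tangles that fix $1$. By \eqref{eq.cocycle} it commutes with $\eta_{12}$. It follows that all $\eta_{i,i+1}\in E_n$ commute, and hence so do all $\eta_{ij}$.

Each $\eta_{i,i+1}$ is fixed by at least one $\nu_k$: take $k\notin\{i,i+1\}$ if $n\geq3$, and $k=1$ if $n=2$. By \eqref{eq.cocycle} it is then fixed by all of them.

Finally, \eqref{eq.inj} restricts to an injective algebra map $\K[\eta]\otimes\K[\eta]\to E_3$. It sends $\eta\otimes\eta$ to $\eta_{13}$, which is conjugate to $\eta_{12}$. So the minimal polynomial of $\eta$ annihilates $\eta\otimes\eta$, and there is an algebra map $\Delta\colon\K[\eta]\to\K[\eta]\otimes\K[\eta]$ with $\Delta\eta=\eta\otimes\eta$. Distinct nonzero elements $g$ with $\Delta g=g\otimes g$ are linearly independent. Since $\K[\eta]$ is finite-dimensional, the invertible element $\eta$ has only finitely many powers.
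\end{proof}

Let $N$ be the order of $\eta$, and let $Q_n\subset\Z^n$ be the lattice of vectors with sum $0$. We write $u\mapsto\eta^u$ for the homomorphism on $Q_n$ that sends $e_j-e_i$ to $\eta_{ij}$. For $m\in\Z^n$ with sum $1$, put
\[
c_m(x)=c_i(x\,\eta^{m-e_i}).
\]
This is independent of $i$, and it depends only on $m$ modulo $N$. From \eqref{eq.slide}, \eqref{eq.Teta} and Lemma~\ref{lem.eta} we get, for $u\in Q_n$,
\begin{equation}\label{eq.cm}
T\eta^u=\eta^{\pi u}T,\qquad c_{\pi m}(Tx)=c_m(xT),\qquad c_m(\eta^ux)=c_m(x\eta^u)=c_{m+u}(x).
\end{equation}

\begin{Lemma}\label{lem.cycles}
For a tangle $T$ with permutation $\pi$, the scalar $c_m(T)$ depends only on the sums of the entries of $m$ over the cycles of $\pi$.
\end{Lemma}

\begin{proof}
By \eqref{eq.cm}, $c_{\pi m}(T)=c_m(T)$, and $c_{m+u}(T)=c_m(\eta^{\pi u}T)=c_{m+\pi u}(T)$ for $u\in Q_n$. So $c_m(T)$ is unchanged when we apply $\pi$ to $m$ or add an element of $(\pi-1)Q_n$.

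If $m'$ has the same cycle sums as $m$, then $m'-m=(\pi-1)p$ for some $p\in\Z^n$. After adding a multiple of $(1,\dots,1)$ to $p$, we may assume that its sum $k$ is nonnegative. Then $u=p-(m+\pi m+\dots+\pi^{k-1}m)$ lies in $Q_n$, and $m'=\pi^km+(\pi-1)u$.
\end{proof}

\subsection{The link invariant}

Let $\Pi\in\End_{\mathcal T}(V\otimes V)$ represent $\frac1N\sum_{k=0}^{N-1}\eta^k$. The product $\Pi^{(n)}=\Pi_{12}\cdots\Pi_{n-1,n}$ represents the average of $\eta^u$ over $u\in Q_n/NQ_n$, which is central in $E_n$ by \eqref{eq.cm}. The right-hand side of \eqref{eq.I} is
\[
t_n(\beta)=c_1\bigl(\rho_R(\beta)\Pi^{(n)}\bigr),
\]
the average of $c_m(\rho_R(\beta))$ over all $m$ modulo $N$. Replacing $c_1$ by any $c_i$ gives the same average.

Suppose that $S\subset\{1,\dots,n\}$ meets every cycle of the permutation of $\beta$. As $m$ runs modulo $N$ over the vectors with sum $1$ supported on $S$, its cycle sums are equidistributed among all vectors modulo $N$ with sum $1$. So Lemma~\ref{lem.cycles} gives
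\begin{equation}\label{eq.S}
t_n(\beta)=\text{the average of $c_m(\rho_R(\beta))$ over the $m$ supported on $S$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The second identity of \eqref{eq.cm} shows that $t_n$ is invariant under conjugation. For the braid $\beta\sigma_n^{\pm1}\in B_{n+1}$ with $\beta\in B_n$, apply \eqref{eq.S} with $S=\{1,\dots,n\}$. No factor $\eta$ then meets the last strand, and closing that strand by $(E_2)$ gives $t_{n+1}(\beta\sigma_n^{\pm1})=t_n(\beta)$. By Markov's theorem, $\I_{\hat\beta}=t_n(\beta)$ is a link invariant.

(a) If $\hat\beta$ is a knot, \eqref{eq.S} with $S=\{1\}$ gives $t_n(\beta)=c_1(\rho_R(\beta))$. If $(P_2)$ holds, then $\eta=1$, and the same equality holds for all $\beta$.

(b) A connected sum is the closure of $\beta\beta'$, where $\beta\in B_n$ acts on the strands $1,\dots,n$ and $\beta'\in B_{n'}$ on the strands $n,\dots,n+n'-1$. Move the central element $\Pi^{(n+n'-1)}$ between $\beta$ and $\beta'$, and cut at strand $n$. The result is
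\[
c_n\bigl(\rho_R(\beta)\Pi^{(n)}\bigr)\,c_1\bigl(\Pi^{(n')}\rho_R(\beta')\bigr)=t_n(\beta)\,t_{n'}(\beta').
\]

(c) Choose $a\in A\setminus\{0\}$ such that $a\Pi$ has entries in $A$. Any link $L$ is the closure of a braid $\beta$ whose first $|L|$ strands lie on distinct components. By \eqref{eq.S} with $S=\{1,\dots,|L|\}$, only $|L|-1$ factors $\Pi$ are needed to compute $\I_L$. Hence
\begin{equation}\label{eq.denom}
a^{|L|-1}\I_L\in A .
\end{equation}

The ring $A$ is an intersection of discrete valuation rings of $\K$. Let $O$ be one of them. Fix $n_0$ with $n_0!>(\dim V)^{2n_0}$. The matrices $\rho_R(\delta)$, $\delta\in S_{n_0}$, satisfy a linear relation with coefficients in $O$, one of which equals $1$. Multiplying by the inverse of the corresponding braid, we obtain
\[
\id=\sum_\delta a_\delta\,\rho_R(\delta),\qquad a_\delta\in O,
\]
where now each $\delta\in B_{n_0}$ has a nontrivial permutation.

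If $|L|\geq n_0$ and $\beta$ is as above, then $\I_L=\sum a_\delta\I_{\widehat{\beta\delta}}$. Each $\widehat{\beta\delta}$ has fewer components than $L$, since $\delta$ permutes strands that lie on distinct components. By induction and \eqref{eq.denom}, $a^{n_0}\I_L\in O$ for every link $L$. Applying this to a connected sum of $k$ copies of $L$, we find $a^{n_0}\I_L^k\in O$ for all $k$. Hence $\I_L\in O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rigid}]
A rigid $R$-matrix on $V$ is the braiding of a finite-dimensional comodule $V$ over a coquasitriangular Hopf algebra \cite{Sch,Ta}. The finite-dimensional comodules form a concrete abelian category, in which the operator of a long knot is natural in the object.

Take a composition series of $V$, and the first term that contains the common eigenvector. The corresponding composition factor $V_0$ is simple, and each long knot $K$ acts on it by $j(K)$. Let $R_0$ be the braiding of $V_0$. By Schur's lemma and Lemma~\ref{lem.enh}, some $(bR_0,h)$ is enhanced and satisfies $(P_1)$. Apply Theorem~\ref{thm.main} to it. The representation $\rho_{R_0}$ is a subquotient of $\rho_R$, so \eqref{eq.I} is a linear function of $b^{e(\beta)}\rho_R(\beta)$.
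\end{proof}

\section{Extending the invariants of graded braided Hopf algebras}\label{sec.hopf}

\subsection{The Yetter--Drinfeld module}

In Theorem~\ref{thm.hopf}, $H$ is a Hopf algebra in a concrete category with braiding $\tau$, the $H_k$ are objects, and $\phi$ is a morphism. We assume $H_d\neq0$. The left $R$-matrix of \cite[Section~3]{GK} is
\[
\rho=(\nabla\otimes\id)(\id\otimes\tau)(\delta\otimes\phi),\qquad
\delta=(\nabla\otimes\id)(\id\otimes\tau)(\id\otimes\id\otimes S\phi)\Delta^{(2)} .
\]

Consider triples $(X,\phi_X,n_X)$, where $X$ is a $\Z$-graded object, $\phi_X$ is a graded automorphism, and $n_X\in\Z$ is additive under tensor product. Morphisms preserve the grading and the integer, and commute with the automorphisms. With the braiding $\tau_{X,Y}(\id\otimes\phi_Y^{n_X})$, these triples form a concrete category in which $(H,\phi,0)$ is a Hopf algebra.

The twisted Yetter--Drinfeld condition of \cite{GK} is the ordinary one for triples with $n_X=1$. Thus $M=(H,\phi,1)$, with action $\nabla$ and coaction $\delta$, is a Yetter--Drinfeld module, and its braiding is $\rho$. Yetter--Drinfeld modules over a Hopf algebra with invertible antipode in a rigid braided category again form a rigid braided category \cite{Be}. So $M$ is an object of a concrete category $\mathcal Y$.

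An endomorphism of $M$ is $H$-linear and preserves degrees, so it is determined by the image of $1\in H_0$. Hence $\End_{\mathcal Y}(M)=\K$. Lemma~\ref{lem.enh} now gives $(b,h)$ and property $(P_1)$.

\subsection{Independence of the cut}

The map
\begin{equation}\label{eq.psi}
\psi=(\id\otimes\epsilon)\delta=\nabla(\id\otimes S\phi)\Delta\colon M\to H
\end{equation}
is a map of comodules into the regular comodule, taken with $n_X=1$.

\begin{Lemma}\label{lem.generic}
If $\psi$ is invertible, then $(P_2)$ holds.
\end{Lemma}

\begin{proof}
We use the fact that the left integrals in a finite-dimensional braided Hopf algebra form a line, and likewise the left integrals on it \cite{Ta}. The space $H_d$ is annihilated by the augmentation ideal $H^+$, so it is the first line. The second is spanned by a nonzero functional $\lambda$ that vanishes on $H_k$ for $k<d$.

Let $W=M\otimes M^*$. Its lowest degree is $-d$, and $W_{-d}=H_0\otimes H_d^*$ is one-dimensional. Let $f\in\End_{\mathcal Y}(W)$, and let $\gamma$ be the scalar by which $f$ acts on $W_{-d}$.

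The tensor product of the regular module with any module is free. So $W\cong H\otimes U$ as a graded module, with $H$ acting on the first factor and $U$ in degrees $-d,\dots,0$. The vector $\coev(1)$ has degree $0$ and is annihilated by $H^+$. It therefore lies in $H_d\otimes U_{-d}=H_d\cdot W_{-d}$. As $f$ is $H$-linear,
\begin{equation}\label{eq.cup}
f\circ\coev=\gamma\,\coev .
\end{equation}

Since $\psi$ is invertible, $M$ is a regular comodule. So $W\cong H\otimes U'$ as a graded comodule, with coaction $\delta_W=\Delta\otimes\id$ and $U'$ in degrees $-d,\dots,0$. The comodule map $\ev'\colon W\to\K$ must have the form $\lambda\otimes u^*$. It has degree $0$, so $u^*$ is supported in degree $-d$. Thus $\ev'=(\lambda\otimes\nu)\delta_W$, where the functional $\nu=\epsilon\otimes u^*$ is supported on $W_{-d}$. As $f$ is a comodule map,
\begin{equation}\label{eq.cap}
\ev'\circ f=\gamma\,\ev' .
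\end{equation}

Let $p$ and $p'$ be distinct components of a link $L$. Cut both, pulling the ends of $p$ to the top and those of $p'$ to the bottom. This gives a tangle whose operator is some $f\in\End_{\mathcal Y}(W)$. The scalar in \eqref{eq.cup} is $\langle L,p\rangle$ and the scalar in \eqref{eq.cap} is $\langle L,p'\rangle$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.hopf}]
Let $\phi_t$ act on $H_k$ as $t^k\phi$. The entries of the corresponding $\rho$ lie in $A=\K[t^{\pm1}]$. At every nonzero value of $t$ in the algebraic closure of $\K$, the matrix $\rho$ is invertible and rigid. So the determinants of $\rho$ and of the partial transposes of $\rho^{\pm1}$ are units of $A$.

It follows that the solutions $y_\pm$ of \eqref{eq.ypm} have entries in $A$. By Lemma~\ref{lem.enh} they are invertible at every such value of $t$, hence over $A$. From $y_+=b^2y_-$ we see that $b^2$ is a unit of $A$. Thus all $F_T$ have entries in $A[b]$, and they specialize to the operators for any given value of $t$.

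The map \eqref{eq.psi} for $\phi_t$ is polynomial in $t$, and it is the identity at $t=0$. So it is invertible over $\K(t)$, and $(P_2)$ holds over $\K(t)$ by Lemma~\ref{lem.generic}. Setting $t=1$ gives $(P_2)$ for $\phi$.

The argument for integrality applies equally to $A=\K[t_1^{\pm1},\dots,t_r^{\pm1}]$. Writing $h=b^{-1}y_+$, we find that $\mathrm{mRT}_{\hat\beta}\in b^{e(\beta)-n+1}A$ for $\beta\in B_n$. Moreover, $e(\beta)-n\equiv|\hat\beta|\pmod2$.

The right $R$-matrix is the braiding of the right Yetter--Drinfeld module $H$ with the regular coaction and a twisted adjoint action. The same proof applies with the roles of action and coaction exchanged. This module is always cofree, and it is free whenever $\nabla(S\phi\otimes\id)\Delta$ is invertible.
\end{proof}

\section{Extending and identifying $\Lambda_\omega$ and $V_n$}\label{sec.id}

\subsection{Nichols algebras of diagonal type}

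In this section $\K=\mathbb C$. Let $P$ be the free abelian group on $\alpha_0,\alpha_1,\dots,\alpha_r$. A bicharacter $\chi$ on $P$ defines a braiding on $P$-graded vector spaces. For $i,j\geq1$, put
\[
q_{ij}=\chi(\alpha_i,\alpha_j),\qquad t_i=\chi(\alpha_0,\alpha_i)\chi(\alpha_i,\alpha_0).
\]
Let $H$ be the Nichols algebra with generators $x_i$ of degree $\alpha_i$, $i\geq1$. Let $M$ be the Yetter--Drinfeld module freely generated by a vector $1$ of degree $\alpha_0$ with trivial coaction. When $\chi(\cdot,\alpha_0)=1$, this is the module of Section~\ref{sec.hopf} for $\phi(x_i)=t_ix_i$.

The kernel of $\psi=(\id\otimes\epsilon)\delta$ is a Yetter--Drinfeld submodule of $M$. It contains every proper submodule, because these lie in $\ker\epsilon$. So $Y=M/\ker\psi$ is the unique simple quotient of $M$. When $Y$ is finite-dimensional, Lemma~\ref{lem.enh} provides its marked invariants.

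The two families in \cite[Section~7]{GK} have $r=2$, $q_{11}=q_{22}=-1$ and $q_{12}q_{21}=q$.
\begin{itemize}
\item For $\Lambda_\omega(t_1,t_2)$, the parameter $q=\omega$ is a root of unity. Then $H$ is finite-dimensional, and $M=Y$ for generic $t_1,t_2$.
\item For $V_n(t,q)$, the parameter $q$ is generic and $\{t_1,t_2\}=\{tq^{-n/2},t^{-1}q^{-n/2}\}$. One uses the right-handed version of $Y$, which has dimension $4n$.
\end{itemize}

\begin{Lemma}\label{lem.twist}
The marked invariants of $Y$ depend only on $q_{ii}$, $q_{ij}q_{ji}$ and $t_i$. They are the same for the right-handed version of $Y$.
\end{Lemma}

\begin{proof}
Changing $\chi(\alpha_0,\alpha_0)$ only rescales the $R$-matrix. So it suffices to compare bicharacters with $\chi'(a,a)=\chi(a,a)$ for all $a\in P$. Since $P$ is free, $\chi'(a,a')/\chi(a,a')=\gamma(a,a')/\gamma(a',a)$ for some bicharacter $\gamma$. The identity functor, with tensor structure given by $\gamma$, is then a braided equivalence. It matches the two Nichols algebras and the two modules $Y$, and Remark~\ref{rem.functor} applies.

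Reversing the order of tensor factors turns right modules for $\chi$ into left modules for the transposed bicharacter. On diagrams this is the rotation by $180^\circ$ about a vertical axis, which preserves marked links.
\end{proof}

\subsection{Comparison with quantum groups}

Consider a quantum group or supergroup at a parameter $\xi$, with generators $E_i,F_i,K_i$. Let $a_i$ be its simple roots, of parities $p_i$, so that $K_i$ acts on the weight $\mu$ by $\xi^{(a_i,\mu)}$. We use two properties.
\begin{enumerate}
\item[$(U_1)$] $\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i$, and the $F_i$ generate the Nichols algebra with $q_{ij}=(-1)^{p_ip_j}\xi^{(a_i,a_j)}$.
\item[$(U_2)$] The braiding of weight modules is the super flip composed with $\xi^{(\cdot,\cdot)}\sum_sE_s\otimes F^s$. Here $\{E_s\}$ and $\{F^s\}$ are homogeneous bases of the positive and negative parts, and the term of degree zero is $1\otimes1$.
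\end{enumerate}
These hold for $\mathfrak{sl}(2|1)$ at generic $\xi$ \cite{Ya}. They hold at roots of unity of odd order by \cite[Section~3]{Ha}, where one takes $F_i=f_ik_i^{-1}$ and $E_i=e_ik_i$.

\begin{Lemma}\label{lem.qg}
Assume $(U_1)$ and $(U_2)$. If the simple module of highest weight $\mu$ is finite-dimensional, it has the same marked invariants as $Y$, with $t_i=\xi^{-2(a_i,\mu)}$.
\end{Lemma}

\begin{proof}
Let $\chi$ be the pullback of $\xi^{(\cdot,\cdot)}$, with its Koszul sign, under $\alpha_0\mapsto\mu$ and $\alpha_i\mapsto-a_i$. By $(U_1)$, we may identify the Verma module with $M$ as an $H$-module, compatibly with the action on tensor products.

We now have two braidings on $M\otimes M$. Both are $H$-linear, and both send $1\otimes y$ to $\chi(\alpha_0,\deg y)\,y\otimes1$. Since $1\otimes M$ generates $M\otimes M$ over $H$, they are the same map $R$.

Consider the kernel of $x\mapsto(\id\otimes\epsilon)R(x\otimes1)$. Computed from the Yetter--Drinfeld structure, it is $\ker\psi$. Computed from $(U_2)$, it is $\{x:\epsilon(E_sx)=0\text{ for all }s\}$, the maximal proper submodule of the Verma module. So the two simple quotients coincide and carry the same $R$-matrix. By Lemma~\ref{lem.enh}, the enhancements agree as well.
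\end{proof}

\subsection{A reflection}

\begin{Lemma}\label{lem.refl}
Let $r=2$, $q_{11}=q_{22}=-1$, $q_{12}q_{21}=q\neq1$ and $t_1\neq1$. If $Y$ is finite-dimensional, it has the same marked invariants as the simple module with parameters
\[
q'_{11}=q,\qquad q'_{22}=-1,\qquad q'_{12}q'_{21}=q^{-1},\qquad t'_1=qt_1t_2,\qquad t'_2=t_1^{-1}.
\]
\end{Lemma}

\begin{proof}
The reflection of $H$ at $x_1$ is the Nichols algebra $H'$ with generators of degrees $\alpha'_1=\alpha_1+\alpha_2$ and $\alpha'_2=-\alpha_1$. By \cite{HS,BLS}, there is a braided monoidal equivalence between the Yetter--Drinfeld modules over $H$ and over $H'$ that leaves the underlying $P$-graded spaces unchanged.

The image of $Y$ is simple and finite-dimensional. So it is generated by a vector with trivial coaction, of some degree $\alpha'_0$, and all its degrees lie in $\alpha'_0+\mathbb N\alpha'_1+\mathbb N\alpha'_2$.

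The degrees of $Y$ have the form $\alpha_0+k\alpha_1+l\alpha_2$ with $k,l\geq0$. Those with $l=0$ are exactly $\alpha_0$ and $\alpha_0+\alpha_1$, since $x_1^2=0$ and $\psi(x_1)=(1-t_1)x_1\neq0$. This forces $\alpha'_0=\alpha_0+\alpha_1$. Evaluating $\chi$ on $\alpha'_0,\alpha'_1,\alpha'_2$ gives the stated parameters, and Remark~\ref{rem.functor} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.id}]
For $\mathfrak{sl}(2|1)$ we have $(a_1,a_1)=2$, $(a_1,a_2)=-1$ and $(a_2,a_2)=0$, and $a_2$ is odd. Write $\mu_i=(a_i,\mu)$. The parameters of Lemma~\ref{lem.qg} agree with the primed parameters of Lemma~\ref{lem.refl} when
\[
q=\xi^2,\qquad t_1=\xi^{2\mu_2},\qquad t_2=\xi^{-2(\mu_1+\mu_2+1)} .
\]
By Lemmas~\ref{lem.twist}--\ref{lem.refl}, the simple module of highest weight $\mu$ then has the same marked invariants as $Y$.

For $\xi$ of odd order $\ell$ and generic $\mu$, this simple module is $V_{\mu_1,\mu_2}$, and $Y=M$. This proves (a).

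For generic $\xi$, take $\mu_1=n-1$ and $\mu_2=\alpha$ generic. The simple module is the $4n$-dimensional typical module that defines $\mathrm{LG}^{(n)}(\xi^\alpha,\xi)$ in \cite{GHKKW}. We have $t_1=\xi^{2\alpha}$ and $t_2=\xi^{-2\alpha-2n}$, which are the parameters of $V_n(\xi^{2\alpha+n},\xi^2)$. The marked invariant of a typical module does not depend on the marked component \cite{GP}. Hence $V_n$ satisfies $(P_2)$, and (b) follows.
\end{proof}

\begin{Remark}
Lemma~\ref{lem.refl} identifies $\Lambda_\omega$ with the invariant of the standard Dynkin diagram of $\mathfrak{sl}(2|1)$ for every root of unity $\omega\neq1$. We stated Theorem~\ref{thm.id}(a) for odd orders because that is the setting of \cite{Ha}. For $\omega=-1$ the diagram is also that of $\mathfrak{sl}_3$ at $\xi=\sqrt{-1}$, and the substitution $t_i=\xi^{-2\mu_i}$ of Lemma~\ref{lem.qg} is the one found in \cite[Theorem~1.3]{GHKST}.
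\end{Remark}

\begin{thebibliography}{GHKKST}

\bibitem[BLS]{BLS} A.~Barvels, S.~Lentner, C.~Schweigert, Partially dualized Hopf algebras have equivalent Yetter--Drinfel'd modules, \emph{J. Algebra} 430 (2015).

\bibitem[Be]{Be} Yu.~Bespalov, Crossed modules and quantum groups in braided categories, \emph{Appl. Categ. Structures} 5 (1997).

\bibitem[EP]{EP} P.~Etingof, D.~Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, arXiv:2412.17681.

\bibitem[GHKKST]{GHKKST} S.~Garoufalidis, M.~Harper, R.~Kashaev, B.-M.~Kohli, J.~Song, G.~Tahar, Skein theory for the Links--Gould polynomial, preprint, 2025.

\bibitem[GHKKW]{GHKKW} S.~Garoufalidis, M.~Harper, R.~Kashaev, B.-M.~Kohli, E.~Wagner, On the colored Links--Gould polynomial, arXiv:2509.10911.

\bibitem[GHKST]{GHKST} S.~Garoufalidis, M.~Harper, B.-M.~Kohli, J.~Song, G.~Tahar, Extending knot polynomials of braided Hopf algebras to links, \emph{SIGMA} 22 (2026), 050, arXiv:2505.01398.

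\bibitem[GK]{GK} S.~Garoufalidis, R.~Kashaev, Multivariable knot polynomials from braided Hopf algebras with automorphisms, arXiv:2311.11528.

\bibitem[GL]{GL} S.~Garoufalidis, S.~Y.~Li, The $\mathrm{FK}_3$ knot polynomial, arXiv:2609.01506.

\bibitem[GKP13]{GKP13} N.~Geer, J.~Kujawa, B.~Patureau-Mirand, Ambidextrous objects and trace functions for nonsemisimple categories, \emph{Proc. Amer. Math. Soc.} 141 (2013).

\bibitem[GKP22]{GKP22} N.~Geer, J.~Kujawa, B.~Patureau-Mirand, M-traces in (non-unimodular) pivotal categories, \emph{Algebr. Represent. Theory} 25 (2022).

\bibitem[GP]{GP} N.~Geer, B.~Patureau-Mirand, Multivariable link invariants arising from Lie superalgebras of type I, \emph{J. Knot Theory Ramifications} 19 (2010).

\bibitem[GPT]{GPT} N.~Geer, B.~Patureau-Mirand, V.~Turaev, Modified quantum dimensions and re-normalized link invariants, \emph{Compos. Math.} 145 (2009).

\bibitem[Ha]{Ha} N.~P.~Ha, Topological invariants from quantum group $\mathcal U_\xi\mathfrak{sl}(2|1)$ at roots of unity, arXiv:1607.03728.

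\bibitem[HS]{HS} I.~Heckenberger, H.-J.~Schneider, Yetter--Drinfeld modules over bosonizations of dually paired Hopf algebras, \emph{Adv. Math.} 244 (2013).

\bibitem[Kas]{Kas} R.~Kashaev, Invariants of long knots, in \emph{Representation Theory, Mathematical Physics, and Integrable Systems}, Progr. Math. 340, Birkh\"auser, 2021.

\bibitem[KM]{KM} R.~Kashaev, V.~Mangazeev, On braided Hopf structures on exterior algebras, arXiv:2505.15569.

\bibitem[Liu]{Liu} J.~Liu, The $V_n$ invariants as colored Links--Gould invariants: a root--center approach, arXiv:2608.28720.

\bibitem[Oh]{Oh} T.~Ohtsuki, \emph{Quantum Invariants}, World Scientific, 2002.

\bibitem[Sch]{Sch} P.~Schauenburg, \emph{On Coquasitriangular Hopf Algebras and the Quantum Yang--Baxter Equation}, Algebra Berichte 67, 1992.

\bibitem[Ta]{Ta} M.~Takeuchi, Survey of braided Hopf algebras, in \emph{New Trends in Hopf Algebra Theory}, Contemp. Math. 267, Amer. Math. Soc., 2000.

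\bibitem[Ya]{Ya} H.~Yamane, Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices, \emph{Publ. Res. Inst. Math. Sci.} 30 (1994).

\end{thebibliography}

\end{document}
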